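\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{enumitem}

\newcommand{\En}{\mathscr{E}}
\newcommand{\Lev}{\mathscr{L}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{On Resistance and Transience in\\Schreier Graphs of Polynomial Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to constant factors, the maximal effective resistance in the Schreier graphs of the mother groups of polynomial automata, for every positive degree and every alphabet. Of the four conjectures of Amir and Vir\'ag on these graphs, we prove two and disprove the other two. We also show that a quadratic automaton group can have a transient orbit.

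\noindent\footnotesize\emph{Keywords: automaton group; polynomial activity; mother group; Schreier graph; effective resistance.}\\
\emph{Mathematics Subject Classification 2020: 20E08, 05C81, 60B15}
\end{abstract}

\section{Introduction}

Much of what is known about automaton groups has been read off from their Schreier graphs. Sidki \cite{Sidki} sorted automata by activity: an automaton has degree at most $d$ if, from each state, only $O(n^d)$ input words of length $n$ lead to a non-trivial state. Every automaton group of degree $d$ embeds in the \emph{mother group} $M_{d,m}$ over some alphabet $X=\{0,\ldots,m-1\}$ (see \cite{BKN} for $d=0$ and \cite{AAV:linear} in general). The electrical properties of the Schreier graphs of $M_{d,m}$ have strong consequences. Transience of the orbit of $0^\omega$ gives positive speed of random walks on the group \cite{AV}, and its recurrence for $d\leq 2$ gives the amenability of all automaton groups of these degrees \cite{JNS,AAV:quadratic}.

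Let $\Gamma(d,m,n)$ be the Schreier graph of $M_{d,m}$ on $X^n$. Denote by $r(d,m,n)$ the largest effective resistance between two of its vertices, and by $\rho(d,m,n)$ the resistance between the \emph{root} $0^n$ and the \emph{antiroot} $0^{n-1}1$. Put
\[
\gamma=1-\log_m(m-1)\in(0,1].
\]
Amir and Vir\'ag \cite{AV} found the order of $r(0,m,n)$ and proved that
\begin{equation}\label{eq:AV}
r(1,m,n)\leq Cn^{1+\gamma},\qquad r(2,m,n)\leq Cn^{\gamma},\qquad r(3,2,n)\leq C\log^2 n,
\end{equation}
and that $r(d,m,n)$ is bounded in the other cases with $d\geq3$. They made four conjectures \cite[Section~1]{AV}:
\begin{enumerate}[label=(\Alph*),itemsep=0pt]
\item the orbit of $0^\omega$ under $M_{3,2}$ is transient;
\item the bound for $d=1$ is sharp;
\item $r(2,m,n)$ grows more slowly than any power of $n$;
\item $r(d,m,n)=\rho(d,m,n)$.
\end{enumerate}
The best lower bounds known to us are due to Amir, Angel and Vir\'ag \cite{AAV:quadratic}. They have order $n$ for $d=1$ and order $\log n$ for $d=2$.

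In this paper we close the gaps between these bounds.

\begin{theorem}\label{thm:main}
Let $d\geq1$ and $m,n\geq 2$. Up to factors depending only on $d$ and $m$,
\[
r(d,m,n)\asymp\rho(d,m,n)\asymp
\begin{cases}
n^{1+\gamma} & \text{if } d=1,\\
n^{\gamma} & \text{if } d=2,\ m\geq3,\\
n/\log^2 n & \text{if } d=2,\ m=2,\\
1 & \text{if } d\geq3.
\end{cases}
\]
\end{theorem}

Thus (B) is true and (C) is false over every alphabet. The new parts of the theorem are the lower bounds for $d=1,2$ and the upper bounds for $m=2$, $d=2,3$. Conjecture (A) is the case $d=3$, $m=2$ of the next statement.

\begin{corollary}\label{cor:cubic}
For $d\geq3$ and $m\geq2$, every orbit of $M_{d,m}$ on $X^\omega$ is transient.
\end{corollary}

Our approach shares its use of tile graphs with the solution of the finiteness problem for bounded automata by Bondarenko and W\"achter \cite{BW}. They keep only those edges of a Schreier graph that have trivial section. The resulting graph on level $n+1$ consists of copies of the graph on level $n$ joined along post-critical words (this is the inflation of tile graphs, see \cite{BDN}), so its connected components can be followed from level to level. Resistance is a quantitative form of connectedness, and we follow it through the same inflation. For $d\geq1$ the number of joining words is unbounded, and the recursion is no longer finite-state. Instead, we insert copies of the test function or flow from the lower levels into its own construction, and arrange that these copies carry only a small fraction of the total energy.

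Recurrence in degree $2$ is proved in \cite{AAV:quadratic} for the orbit of $0^\omega$, and the other orbits are expected there to be recurrent too. Our flows show that this is not always so.

\begin{theorem}\label{thm:orbit}
Let $m\geq3$, and let $\xi\in X^\omega$ have the letter $1$ at the positions $1,2,4,8,\ldots$ and the letter $0$ elsewhere. The orbit of $\xi$ under $M_{2,m}$ is transient.
\end{theorem}

By Theorem~\ref{thm:main}, conjecture (D) holds up to a constant factor for $d\geq 1$. As an equality it already fails for bounded automata.

\begin{theorem}\label{thm:antiroot}
If $m\geq3$, then $r(0,m,n)>\rho(0,m,n)$ for all large $n$.
\end{theorem}

\section{Preliminaries: words, groups, networks}

We fix notation here, and refer to \cite{Nek} for automaton groups and to \cite[Chapter~2]{LP} for electrical networks. The letters $c,C$ stand for positive constants that depend only on $d$ and $m$ and may change from line to line. We put
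\[
q=\frac1m,\qquad p=1-q,\qquad \lambda=\frac1p=m^{\gamma}.
\]
Note that $\gamma=1$ for $m=2$ and $\gamma<1/2$ for $m\geq3$.

\paragraph{Words.} Positions in a word $v=v_1v_2\ldots$ are numbered from $1$. We write $v_{<i}$ and $v_{>i}$ for the parts of $v$ before and after position $i$. The \emph{weight} $\wt(v)$ is the number of nonzero letters of $v$, and the \emph{pattern} of $v$ is the set of their positions. The \emph{height} $\hgt(v)$ is the last of these positions, or $0$ if there is none.

For measures $\alpha$ on $X^i$ and $\beta$ on $X^l$, we denote by $\alpha\beta$ the product measure on $X^{i+l}$, and we identify a word with its point mass. The uniform probability measures on $X^n$ and on $X\setminus\{0\}$ are denoted by $U_n$ and $\nu$.

\paragraph{Mother groups.} Let $\Lev_{-1}$ be the group $\Sym(X)$ acting on the first letter of a word. For $k\geq0$, let $\Lev_k$ be the finite group of all transformations of the following form. The $(k+1)$-st nonzero letter and the letter after it are permuted by an element of $\Sym(X)\wr\Sym(X\setminus\{0\})$ that depends only on the values of the first $k$ nonzero letters, and all other letters are kept. The group $M_{d,m}$ is generated by $\Lev_{-1},\ldots,\Lev_d$.

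As in \cite{AV}, Schreier graphs are taken with respect to the elements of these finite groups, and multiple edges are retained. An orbit on $X^\omega$ is called transient if the simple random walk on its Schreier graph is transient.

\paragraph{Networks.} Every edge has unit resistance. The energy $\En(h)$ of a function is the sum of $(h(v)-h(v'))^2$ over the edges $\{v,v'\}$. A flow from $\alpha$ to $\beta$ is an antisymmetric function $\theta$ on oriented edges with divergence $\alpha-\beta$, and its energy $\En(\theta)$ is the sum of $\theta(e)^2$ over the edges. If every edge is used by at most $t$ of the flows $\theta_j$, then $\En(\sum\theta_j)\leq t\sum\En(\theta_j)$.

For probability measures $\alpha,\beta$ on a finite connected graph $T$, let $R(\alpha,\beta)$ be the least energy of a flow from $\alpha$ to $\beta$. For two vertices this is the effective resistance, and we write $r(T)$ for its maximum. The function $\sqrt R$ is a metric and $R$ is convex, so $R(\alpha,\beta)\leq r(T)$. Adding edges or identifying vertices does not increase resistances. Dirichlet's principle states that
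\[
R(v,v')\geq (h(v)-h(v'))^2/\En(h)
\]
for every non-constant $h$. An infinite connected locally finite graph is transient if and only if it carries a flow of finite energy whose divergence is a point mass.

\paragraph{Tile graphs.} Call a word $u$ a \emph{gate} if it is empty, or if it ends in a nonzero letter and $\wt(u)\leq d+1$. Let $T_n=T_n^d$ be the graph on $X^n$ with edges
\[
\{uxw,\ ux'w\},\qquad u \text{ a gate},\quad x,x'\in X,\quad x\neq x'.
\]
Each of these edges is produced by a generator with trivial section, and so it persists when letters are appended. Thus $T_{n+1}$ consists of the copies $T_nx$, $x\in X$, joined at the gates of length $n$. The gates play the role that the post-critical words play in \cite{BW}.

The graph $T_n$ is a subgraph of $\Gamma(d,m,n)$, and the Schreier graph of the orbit of $\xi\in X^\omega$ contains the copy $T_n\xi_{>n}$. The heights of adjacent vertices of $T_n$ differ by at most $1$. We write $R_n$ for the function $R$ on $T_n$.

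\begin{lemma}\label{lem:compare}
If $h(v)$ depends only on the pattern of $v\in X^n$, then the energy of $h$ on $\Gamma(d,m,n)$ is at most $C$ times its energy on $T_n$.
\end{lemma}
\begin{proof}
A generator changes the pattern of $v$ in at most one position, and the prefix before this position is a gate. Hence the image of $v$ has the pattern of $v$ or of a neighbor of $v$ in $T_n$. The number of generators does not depend on $n$.
\end{proof}

\paragraph{Vertical and horizontal flows.} We use two ways of moving mass, both taken from \cite{AV}. If $\theta$ is a flow on $T_i$ and $\beta$ is a signed measure on $X^l$, the \emph{vertical} flow $\theta\beta$ on $T_{i+l}$ is equal to $\beta(w)\theta$ on the copy $T_iw$. These copies are disjoint, so
\begin{equation}\label{eq:vertical}
\En(\theta\beta)=\En(\theta)\sum_w\beta(w)^2.
\end{equation}
The \emph{horizontal} flows keep the first $i$ letters fixed.

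\begin{lemma}\label{lem:horizontal}
Let $d\geq1$, and let $\sigma$ be a probability measure on the words in $X^i$ of weight $d$ and height $i$. For any probability measures $\alpha,\alpha'$ on $X^l$, there is a flow on $T_{i+l}$ from $\sigma\alpha$ to $\sigma\alpha'$ of energy at most $C\lambda^l\max_u\sigma(u)$. It uses only edges inside the sets $uX^l$ with $\sigma(u)>0$.
\end{lemma}
\begin{proof}
Each of the disjoint sets $uX^l$ carries a copy of $T^0_l$. So it suffices to show that $T_l^0$ is connected and $r(T^0_l)\leq C\lambda^l$.

Let $\theta$ be a flow of least energy $c_l$ from $0^l$ to $0^{l-1}\nu$ on $T^0_l$; we have $c_1\leq1$. On $T^0_{l+1}$, follow $\theta0$, pass from $0^{l-1}\nu0$ to $0^{l-1}\nu\nu$ along single edges, and follow $-\theta\nu$. These three flows use disjoint sets of edges. Hence $c_{l+1}\leq c_l+1+c_l/(m-1)=\lambda c_l+1$, and $c_l\leq C\lambda^l$. Replacing the last $\nu$ by a letter $x\neq0$ shows that the resistance between $0^{l+1}$ and $0^lx$ is at most $2c_l+1$.

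Now erase the nonzero letters of $v\in X^l$ from left to right. The triangle inequality gives $\sqrt{R(v,0^l)}\leq C\sum_{j\leq l}\lambda^{j/2}\leq C\lambda^{l/2}$.
\end{proof}

\noindent The proof also shows that all the graphs $T_n^d$ are connected.

\section{Resistance in tile graphs}

We first construct test functions for $d=1,2$, and then flows for $d=2,3$.

\paragraph{A smoothed height.} Define $\varphi:X^*\to[0,1]$ to be $0$ on the empty word and to satisfy
\[
\varphi(v0)=p\,\varphi(v),\qquad \varphi(vx)=1-q\,\varphi(v)\quad(x\neq0).
\]
This is a weighted form of the Gray code position used in \cite{AV,AAV:quadratic}. Put
\[
\psi(v)=\log_\lambda\max\{1,\lambda^{|v|}\varphi(v)\}.
\]
The value $\psi(v)$ depends only on the pattern of $v$; in particular it does not change when zeros are appended. Since $\varphi\geq p$ on words ending in a nonzero letter, we have $\hgt(v)-1\leq\psi(v)\leq\hgt(v)$.

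For a word $w$ let $\pi(w)=p^{|w|-\wt(w)}q^{\wt(w)}$. Then
\begin{equation}\label{eq:pi}
\sum_{w\in X^l}\pi(w)^2=(p^2+(m-1)q^2)^l=p^l.
\end{equation}
After deleting final zeros, we may write an edge of $T_n$ as $\{uxw,ux'w\}$, where $u$ is a gate and $w$ is empty or ends in a nonzero letter.

\begin{lemma}\label{lem:psi}
For such an edge, $|\psi(uxw)-\psi(ux'w)|\leq C(1-\varphi(u))\pi(w)$. Moreover, $1-\varphi(u)=0$ if $\wt(u)=1$, and $1-\varphi(u)\leq p^a$ if $u$ ends in $y0^ay'$ with $y,y'\neq0$.
\end{lemma}
\begin{proof}
The numbers $\varphi(ux)$ and $\varphi(ux')$ are equal or differ by $1-\varphi(u)$, and appending $w$ multiplies their distance by $\pi(w)$. Let $k=|uxw|$. Both endpoints have height at least $k-1$, so the arguments of both logarithms are at least $\lambda^{k-2}$. These arguments differ by at most $\lambda^k(1-\varphi(u))\pi(w)$, which gives the first claim. The other two follow from the definition of $\varphi$.
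\end{proof}

\paragraph{The test function.} Let $d\in\{1,2\}$ and let $n$ be large. The function $\psi$ spends too much energy on words that end in a long block of zeros followed by a short suffix. We make it independent of such a suffix, and we measure the length of the block by the new function itself.

Let $K$ be a large constant, to be fixed in Lemma~\ref{lem:second}. Put
\[
(b,D)=\begin{cases}(2,\ K\log_2 n)&\text{if } d=m=2,\\ (\sqrt m,\ K\sqrt n)&\text{otherwise,}\end{cases}
\qquad s=\log_bm\in\{1,2\}.
\]
We take $K$ so large that $\log_bn+2\leq D$. Define
\[
g(t)=\log_b\max\{1,t/D\},\qquad F_i(z)=i-1+g\bigl(\min\{i-z,\ i/2\}\bigr).
\]
Each $F_i$ is non-increasing. For words of length at most $n$ we define, by induction on the length,
\begin{equation}\label{eq:f}
f(v)=\max\Bigl(\{\psi(v)\}\cup\{F_i(f(v_{<i})): v_i\neq0\}\Bigr).
\end{equation}
The function $f$ is non-negative, depends only on the pattern, vanishes on $0^n$, and satisfies
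\begin{equation}\label{eq:fheight}
\hgt(v)-1\leq f(v)\leq\hgt(v)+\log_bn.
\end{equation}
In particular, it changes by at most $D$ along an edge.

Discard the edges of $T_n$ on which $f$ is constant, and write the others as $(v,v')$ with $f(v)>f(v')$. We estimate the weighted energy
\[
W=\sum_{(v,v')}f(v)^2\bigl(f(v)-f(v')\bigr)^2=W_1+W_2,
\]
where $W_1$ is the sum over the edges with $f(v)=\psi(v)$, and $W_2$ is the sum over the edges with $f(v)>\psi(v)$. The edges of the second kind turn out to be copies of edges from lower levels.

\begin{lemma}\label{lem:second}
If $K$ is large enough, depending only on $d$ and $m$, then $W_2\leq W/2$.
\end{lemma}
\begin{proof}
In this proof the constants $C$ do not depend on $K$. Let $(v,v')$ contribute to $W_2$. Choose $i$ such that $v=uyw$ with $|u|=i-1$, $y\neq0$ and $f(v)=F_i(f(u))$. Put $t=i-f(u)$. From $f(v)>\psi(v)\geq\hgt(v)-1\geq i-1$ we get
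\begin{equation}\label{eq:active}
D<t\leq i\leq n\qquad\text{and}\qquad \hgt(v)<i+g(t).
\end{equation}

The edge cannot change a position after $i$, because then \eqref{eq:f} would give $f(v')\geq f(v)$. It cannot change position $i$, because then $u$ would be a gate, so that $\hgt(u)=i-1$ and $t\leq2\leq D$. Therefore $v'=u'yw$ for an edge $\{u,u'\}$ of $T_{i-1}$. By appending zeros we regard $\{u,u'\}$ as an edge $e$ of $T_n$.

We have $0<f(v)-f(v')\leq F_i(f(u))-F_i(f(u'))$. It follows that the number $\Delta=f(u')-f(u)$ is positive and that $i-f(u')<i/2$. Since $\Delta\leq D$, we have $t\leq2\max\{D,t-\Delta\}$, and so
\[
f(v)-f(v')\leq g(t)-g(t-\Delta)\leq\frac{\Delta}{\max\{D,t-\Delta\}\ln b}\leq\frac{C\Delta}{t}.
\]
Also $f(v)\leq i+\log_bn\leq2i\leq4f(u')$. Hence the term of $(v,v')$ in $W$ is at most $Ct^{-2}$ times $f(u')^2\Delta^2$, which is the term of $e$.

Now fix $e$ and $i$. They determine $u$, $u'$ and $t$. By \eqref{eq:active}, there are at most $m^{1+g(t)}=m(t/D)^s$ choices of $yw$. As $i$ varies, $t$ runs through numbers in $(D,n]$ that differ by nonzero integers. So the term of $e$ is counted with a total coefficient of at most $CD^{-s}\sum_t t^{s-2}$. This is at most $Cn/D^2=C/K^2$ if $s=2$, and at most $C(\log n)/D\leq C/K$ if $s=1$.
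\end{proof}

From now on $K$ is fixed, and so $W\leq2W_1$.

\begin{lemma}\label{lem:first}
We have $W_1\leq Cn^{2+d-\gamma}$, except in the case $d=m=2$, where $W_1\leq Cn^3\log^2n$.
\end{lemma}
\begin{proof}
Let $(v,v')$ contribute to $W_1$. Then $f(v)\leq\hgt(v)$ and $0<f(v)-f(v')\leq\psi(v)-\psi(v')$. Write the edge as $\{uxw,ux'w\}$, as in Lemma~\ref{lem:psi}. By that lemma, $\wt(u)\neq1$. By \eqref{eq:pi}, the edges with empty $u$ contribute at most $C\sum_l(l+1)^2p^l\leq C$.

In the remaining case $u=u_0y0^ay'$, where $y,y'\neq0$ and $\wt(u_0)\leq d-1$. Put $i=|u_0|+1$ and $l=a+2+|w|$, so that $f(v)\leq i+l$. For fixed $u_0$ and $l$, the sum of $(f(v)-f(v'))^2$ over these edges is at most
\[
C\sum_{a\geq0}p^{2a}p^{l-a-2}\leq Cp^l.
\]
By \eqref{eq:f} we have $F_i(f(u_0))\leq i+l$, which gives $\min\{i-f(u_0),i/2\}\leq Db^{l+1}$. Since $f(u_0)\leq\hgt(u_0)+D$, it follows that
\begin{equation}\label{eq:gap}
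i-\hgt(u_0)\leq2Db^{l+1}.
\end{equation}

Let $d=1$. Then $u_0=0^{i-1}$ and $p=b^{-2\gamma}$. The sum of $p^l$ over the $l$ satisfying \eqref{eq:gap} is at most $C(D/i)^{2\gamma}$. Using $f(v)^2\leq2i^2+2l^2$ and $\gamma\leq1$, we get
\[
W_1\leq Cn+C\sum_{i\leq n}i^2(D/i)^{2\gamma}\leq Cn+CD^{2\gamma}n^{3-2\gamma}\leq Cn^{3-\gamma}.
\]

Let $d=2$. For a given $i$ there are at most $m$ words $u_0$ of each height. Using $f(v)\leq n$ and \eqref{eq:gap}, we get
\[
W_1\leq C+Cn^3\sum_{l\geq0}\min\{n,Db^l\}\,p^l.
\]
If $m\geq3$, then $bp=m^{1/2-\gamma}>1$. The terms increase geometrically until $Db^l$ reaches $n$ and then decrease geometrically, so the sum is at most $Cn(D/n)^{2\gamma}\leq Cn^{1-\gamma}$. If $m=2$, then $bp=1$ and the sum is at most $CD\log n\leq C\log^2n$.
\end{proof}

\begin{proposition}\label{prop:lower}
For $d=1,2$, the resistance $\rho(d,m,n)$ satisfies the lower bounds of Theorem~\ref{thm:main}.
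\end{proposition}
\begin{proof}
We may assume that $n$ is large. Let $h=\max\{f,n/2\}$. If $h$ is not constant on an edge $(v,v')$, then $f(v)>n/2$. Hence the energy of $h$ on $T_n$ is at most $4W/n^2$. The function $h$ equals $n/2$ at the root and is at least $n-1$ at the antiroot. Lemma~\ref{lem:compare} and Dirichlet's principle give $\rho(d,m,n)\geq cn^4/W$. It remains to apply Lemmas~\ref{lem:second} and~\ref{lem:first}.
\end{proof}

\paragraph{Spheres.} We turn to the upper bounds and let $d\in\{2,3\}$. The parameters of the test function are no longer in use. For $v\in X^n$ and $1\leq j\leq n$, let $S_j^v$ be the uniform probability measure on the words whose last disagreement with $v$ is at position $j$, and let $S_0^v=v$. Put
\[
\varepsilon_k=\begin{cases}(k+2)^{1-d+\gamma}&\text{if } m\geq3,\\ (k+2)^{2-d}/\log^2(k+2)&\text{if } m=2,\end{cases}
\qquad E_n=\sum_{k=0}^{n-1}\varepsilon_k.
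\]
For $j\leq i$ we have
\begin{equation}\label{eq:regular}
\varepsilon_i\leq\varepsilon_j\leq C\Bigl(\frac{i+2}{j+2}\Bigr)^3\varepsilon_i\leq C(i-j+1)^3\varepsilon_i.
\end{equation}
Our aim is to find a constant $A$ such that, on every level $n$,
\begin{equation}\label{eq:goal}
R_n(S_j^v,S_n^v)\leq A\sum_{k=j}^{n-1}\varepsilon_k\qquad\text{for all } v\in X^n \text{ and } 0\leq j\leq n.
\end{equation}

Horizontal flows start from words of small weight, so we need to bring mass to such words. On a level $i$, let $P_j$ be the uniform probability measure on the words of weight $d-1$ and height $j$. For an integer $D$ with $1\leq D\leq i/4$, put
\[
Q_{i,D}=\frac1D\sum_{i-2D<j\leq i-D}P_j.
\]
The atoms of $Q_{i,D}$ have mass at most $C/(Di^{d-2})$.

\begin{lemma}\label{lem:spheres}
Suppose that \eqref{eq:goal} holds on all levels $n\leq i$. Then, with $C$ independent of $A$:
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
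\item $r(T_i)\leq4AE_i$;
\item for $v\in X^i$ and $i/2\leq j\leq i$, both $R_i(U_i,S_j^v)$ and $R_i(U_i,U_jv_{>j})$ are at most $CA(i-j+1)\varepsilon_i$;
\item $R_i(U_i,Q_{i,D})\leq CA(D\varepsilon_i+E_i/D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For every $v\in X^i$, the measure $U_i$ is a convex combination of the measures $S_j^v$, and the coefficient of $S_j^v$ is at most $m^{j-i}$. Applying \eqref{eq:goal} inside $T_jv_{>j}$ gives $R_i(v,S_j^v)\leq AE_i$. By convexity $R_i(v,U_i)\leq AE_i$, and (a) follows from the triangle inequality.

By convexity and \eqref{eq:regular},
\[
R_i(U_i,S_i^v)\leq A\sum_{j\leq i}m^{j-i}(i-j)\varepsilon_j\leq CA\varepsilon_i.
\]
The same bound inside $T_jv_{>j}$ gives $R_i(U_jv_{>j},S_j^v)\leq CA\varepsilon_j$. Moreover, $R_i(S_j^v,S_i^v)\leq A(i-j)\varepsilon_j$, and $\varepsilon_j\leq C\varepsilon_i$ for $j\geq i/2$. This proves (b).

For (c), take $v=0^i$ and let $S$ be the average of the $S_j^v$ over $i-2D<j\leq i-D$. By (b) and convexity, $R_i(U_i,S)\leq CAD\varepsilon_i$. Both $S_j^v$ and $P_j$ have the form $\alpha\nu0^{i-j}$ with $\alpha$ a probability measure on $X^{j-1}$. By \eqref{eq:vertical} and (a) on level $j-1$, there is a flow from $S_j^v$ to $P_j$ of energy at most $4AE_i$ that stays on words of height $j$. These $D$ flows are disjoint, so their average shows that $R_i(S,Q_{i,D})\leq4AE_i/D$.
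\end{proof}

\paragraph{Iterative construction of flows.} To pass from one sphere to the next, we fix a suffix, move the prefix to words of weight $d$, change the suffix by a horizontal flow, and move the prefix back. The construction in \cite{AV} uses one suffix length at each step. Over the binary alphabet, many suffix lengths are equally good, and we use them in parallel. This is where the factor $\log^2n$ is gained.

\begin{proposition}\label{prop:upper}
There is a constant $A$ such that \eqref{eq:goal} holds for all $n$.
\end{proposition}
\begin{proof}
We will choose a number $0<\delta\leq1/8$, then a large $k_0$, and then $A$. The constants $C$ below do not depend on these three choices.

\emph{Parameters.} For large $k$, define a set of integers by
\[
\Lambda_k=\begin{cases}\{\lfloor\log_mk\rfloor\}&\text{if } m\geq3,\\ \{l: k^{2/3}\leq2^l\leq k^{3/4}\}&\text{if } m=2.\end{cases}
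\]
Let $N=|\Lambda_k|$ and $L=\lceil\log_mk\rceil$. For $l\in\Lambda_k$ put
\[
i=k-l,\qquad h=i-L-1,\qquad D_l=\lceil\delta Nm^l\rceil.
\]
Choose $k_0$, depending on $\delta$, so that for all $k\geq k_0$ and $l\in\Lambda_k$ we have
\begin{equation}\label{eq:params}
\begin{gathered}
h\geq k/2,\qquad L+1\leq D_l\leq\min\{h/4,\ 2\delta Nm^l\},\\
Lm^{-l}\leq\delta,\qquad E_k\leq D_l^2\varepsilon_k.
\end{gathered}
\end{equation}
Only the last condition needs comment. For $m\geq3$ we have $E_k/\varepsilon_k=o(k^2)$ and $D_l\geq\delta k/m$. For $m=2$ we have $E_k/\varepsilon_k=O(k\log^2k)$ and $D_l\geq\delta k^{2/3}$. In the latter case we also take $k_0$ so large that $c\log k\leq N\leq C\log k$ for $k\geq k_0$.

We argue by induction on $n$. Assume \eqref{eq:goal} on all levels below $n$, and fix $v\in X^n$. For each $k$ with $k_0\leq k<n$ we construct a flow from $S_k^v$ to $S_{k+1}^v$. For $l\in\Lambda_k$ write
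\[
S_k^v=U_i\alpha_l,\qquad S_{k+1}^v=U_i\alpha_l',\qquad \sigma_l=Q_{h,D_l}\,0^L1.
\]
Here $\alpha_l$ and $\alpha_l'$ are uniform on disjoint subsets of $X^{l+1}v_{>k+1}$, each of size at least $m^{l-1}$. The measure $\sigma_l$ is supported on words in $X^i$ of weight $d$ and height $i$.

\emph{The vertical part.} By Lemma~\ref{lem:spheres}(b), there is a flow $V_l'$ on $T_i$ from $U_i$ to $U_h0^L1$ with $\En(V_l')\leq CAL\varepsilon_k$. By Lemma~\ref{lem:spheres}(c) and \eqref{eq:params}, there is a flow $V_l''$ inside $T_h0^L1$ from $U_h0^L1$ to $\sigma_l$ with $\En(V_l'')\leq CAD_l\varepsilon_k$. Put $\Theta_k=\Theta_k'+\Theta_k''$, where
\[
\Theta_k'=\frac1N\sum_{l\in\Lambda_k}V_l'(\alpha_l-\alpha_l'),\qquad
\Theta_k''=\frac1N\sum_{l\in\Lambda_k}V_l''(\alpha_l-\alpha_l').
\]
By convexity, \eqref{eq:vertical} and \eqref{eq:params}, we have $\En(\Theta_k')\leq C\delta A\varepsilon_k$.

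The summands of $\Theta_k''$ have disjoint supports. Indeed, a word used by the $l$-th summand has the letter $1$ at position $k-l$ and zeros at the $L$ positions before it. For $l'>l$ in $\Lambda_k$, the position $k-l'$ is one of these $L$ positions. Therefore
\[
\En(\Theta_k'')\leq\frac{CA\varepsilon_k}{N^2}\sum_{l\in\Lambda_k}D_lm^{-l}\leq C\delta A\varepsilon_k.
\]
So $\En(\Theta_k)\leq C\delta A\varepsilon_k$. The flow $\Theta_k$ uses only words whose last disagreement with $v$ is at position $k$ or $k+1$. Hence every edge is used by at most two of the flows $\Theta_k$.

\emph{The horizontal part.} Lemma~\ref{lem:horizontal}, applied inside $T_{k+1}v_{>k+1}$, gives a flow $H_{k,l}$ from $\sigma_l\alpha_l$ to $\sigma_l\alpha_l'$ of energy at most $C\lambda^l/(D_lk^{d-2})$. Thus
\[
\sum_{l\in\Lambda_k}\En(H_{k,l}/N)\leq\frac{C}{\delta N^3k^{d-2}}\sum_{l\in\Lambda_k}\Bigl(\frac\lambda m\Bigr)^l\leq\frac{C\varepsilon_k}{\delta}.
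\]
For $m\geq3$ the last step uses $N=1$ and $(\lambda/m)^l\leq Ck^{\gamma-1}$. For $m=2$ it uses $\lambda=m$ and $N\geq c\log k$.

Every edge is used by at most $C$ of the flows $H_{k,l}$, where now both $k$ and $l$ vary. To see this, take a word used by $H_{k,l}$. Its $d$-th nonzero letter is at position $i$. The distance from this letter to the previous nonzero letter lies between $D_l$ and $3D_l$, and hence between $\delta Nm^l$ and $6\delta Nm^l$. Since $i\leq k\leq2i$, the number $i$ determines $N$ up to a bounded factor. So the word determines $m^l$ up to a bounded factor, and there are boundedly many possibilities for $l$ and for $k=i+l$.

\emph{Conclusion.} The flow $\Theta_k+N^{-1}\sum_lH_{k,l}$ is the average over $l$ of the routes
\[
U_i\alpha_l\longrightarrow\sigma_l\alpha_l\longrightarrow\sigma_l\alpha_l'\longrightarrow U_i\alpha_l',
\]
and so it goes from $S_k^v$ to $S_{k+1}^v$. Summing over $k$ and using the two bounds on overlaps, we obtain a constant $C_1$, depending only on $d$ and $m$, such that
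\[
R_n(S_j^v,S_n^v)\leq C_1\bigl(\delta A+\delta^{-1}\bigr)\sum_{k=j}^{n-1}\varepsilon_k\qquad\text{for } k_0\leq j\leq n.
\]
Fix $\delta$ with $C_1\delta\leq1/8$; this fixes $k_0$. Take $A\geq8C_1/\delta$ so large that $r(T_i)\leq A\varepsilon_{k_0}/4$ for all $i\leq k_0$. Then \eqref{eq:goal} holds with $A/4$ in place of $A$ if $j\geq k_0$, and also if $n\leq k_0$. In the remaining case $j<k_0<n$, we pass through $S_{k_0}^v$ and use $R(\alpha,\beta)\leq2R(\alpha,\mu)+2R(\mu,\beta)$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly $\rho\leq r$. The lower bounds for $d=1,2$ are Proposition~\ref{prop:lower}, and for $d\geq3$ we have $\rho\geq c$ because the vertex degrees are bounded. The upper bound for $d=1$ is the first inequality in \eqref{eq:AV}, proved in \cite[Theorem~2]{AV}.

For $d=2,3$, Proposition~\ref{prop:upper} and Lemma~\ref{lem:spheres}(a) give $r(d,m,n)\leq r(T_n^d)\leq4AE_n$. If $d=2$, then $E_n\leq Cn^\gamma$ for $m\geq3$ and $E_n\leq Cn/\log^2n$ for $m=2$. If $d=3$, then the series $\sum\varepsilon_k$ converges for every $m$. Finally, $T_n^3$ is a spanning subgraph of $\Gamma(d,m,n)$ for all $d\geq3$.
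\end{proof}

\paragraph{Transient orbits.} In degree at least $3$, transience follows by passing to a limit.

\begin{proof}[Proof of Corollary~\ref{cor:cubic}]
Let $\xi\in X^\omega$. Since $r(T_n^3)$ is bounded, the copies $T_n^3\xi_{>n}$ carry flows of bounded energy from $\xi$ to $U_n\xi_{>n}$. A subsequence converges on every edge. The limit has finite energy, and its divergence is the point mass at $\xi$.
\end{proof}

In degree $2$, a distant nonzero letter of $\xi$ gives access to a horizontal flow. We use it to divide the current among many copies of a tile before crossing that tile.

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
Let $d=2$ and $m\geq3$. Put
\[
l_j=\lfloor\log_m2^{j/2}\rfloor,\qquad k_j=2^j+l_j,\qquad \mu_j=U_{k_j}\xi_{>k_j}.
\]
Fix a large $j$ and write $k=k_j$, $n=2^{j+1}$, $l=l_{j+1}$ and $D=\lfloor\sqrt k\rfloor$. Then $n\asymp k$ and $m^l\asymp\sqrt k$, and $\xi_{>k}=0^{n-k-1}1\,\xi_{>n}$. The measure $\sigma=Q_{k,D}\,0^{n-k-1}1$ is supported on words in $X^n$ of weight $2$ and height $n$. We go from $\mu_j$ to $\mu_{j+1}$ in three steps:
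\[
U_k\xi_{>k}\longrightarrow\sigma\xi_{>n}\longrightarrow\sigma U_l\xi_{>n+l}\longrightarrow U_nU_l\xi_{>n+l}.
\]
The first step takes place in $T_k\xi_{>k}$. By Lemma~\ref{lem:spheres}(c), it needs energy at most $C(D\varepsilon_k+E_k/D)\leq Ck^{\gamma-1/2}$. The second step is horizontal, with energy at most $C\lambda^l/D\leq Ck^{\gamma/2-1/2}$. The third step is vertical, with energy at most $r(T_n)m^{-l}\leq Ck^{\gamma-1/2}$.

We have obtained a flow $\theta_j$ from $\mu_j$ to $\mu_{j+1}$ with $\En(\theta_j)\leq C2^{j(\gamma-1/2)}$. Since $\gamma<1/2$, the series $\sum_{j\geq j_0}\theta_j$ converges in the norm $\sqrt{\En}$. The measures $\mu_j$ tend to zero pointwise, so the sum has divergence $\mu_{j_0}$. Adding a finitely supported flow from $\xi$ to $\mu_{j_0}$ gives a flow of finite energy whose divergence is the point mass at $\xi$.
\end{proof}

\paragraph{Remaining questions.} Theorems~\ref{thm:orbit} and~\ref{thm:antiroot} both need at least three letters, and we do not know what happens for two.

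\begin{question}
Is every orbit of $M_{2,2}$ on $X^\omega$ recurrent?
\end{question}
\begin{question}
Does $r(d,2,n)=\rho(d,2,n)$ hold for all $d$ and $n$?
\end{question}

\section{Example}

In degree $0$ the tiles are joined at boundedly many words, as in \cite{BW}, and the inflation reduces to a recursion on three numbers. We work it out for $m\geq3$ and deduce Theorem~\ref{thm:antiroot}.

\paragraph{Inflation.} Let $\Gamma_n=\Gamma(0,m,n)$ and $B_n=\{0^{n-1}y:y\neq0\}$. Let $\widehat\Gamma_n$ be obtained from $\Gamma_n$ by identifying $B_n$ to one vertex, and let $a_n$ be the resistance between $0^n$ and $B_n$ in $\widehat\Gamma_n$.

For $n\geq1$, an edge of $\Gamma_n$ lifts unchanged to each copy $X^nx$, unless it comes from $\Lev_0$ and starts in $B_n\cup\{0^n\}$. Those exceptional edges are loops in $\widehat\Gamma_n$, and they lift to loops or to edges inside $B_nX$ or $B_{n+1}$. Hence, after identifying $B_nX$ to one vertex, the network $\widehat\Gamma_{n+1}$ consists of $m$ copies of $\widehat\Gamma_n$. All copies share their vertex $B_n$, and the copies with $x\neq0$ also share their root, which becomes $B_{n+1}$. In particular $a_{n+1}\geq a_n+a_n/(m-1)$, so $a_n\to\infty$.

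These identifications change resistances by $O(1)$. Indeed, the sets $B_nX$ and $B_{n+1}$ have bounded size and span complete graphs in $\Gamma_{n+1}$. Contracting one edge lowers the resistance between two vertices by at most $1$, since a unit current carries at most one unit through the merged vertex. In the same way, $\rho(0,m,n)=a_n+O(1)$.

\paragraph{The recursion.} For $v\in X^n$, the network $\widehat\Gamma_n$ with terminals $0^n$, $B_n$ and $v$ is equivalent to a star whose arms to these terminals have resistances $\alpha,\beta,\tau\geq0$. Here $\alpha+\beta=a_n=:a$. Up to $O(1)$, the triples for the words $v0$ and $v1$ are
\[
\Bigl(\alpha,\ \beta+\frac{a}{m-1},\ \tau\Bigr)\quad\text{and}\quad
\Bigl(a+\frac{\beta}{m-1},\ \frac{\alpha}{m-1},\ \tau+\frac{(m-2)\alpha\beta}{(m-1)a}\Bigr).
\]
The first formula follows from the series and parallel laws. For the second, the other $m-2$ copies with a nonzero last letter form a resistor $a/(m-2)$. It closes a triangle with the arms $\alpha$ and $\beta$, and we replace this triangle by a star.

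Fix a word $w$ and let $v=0^Nw$ with $N\to\infty$. Since $a_N\to\infty$, the pair $(\alpha/a,\tau/a)$ converges. Its limit $(x,y)$ is computed by starting from $(0,0)$ and reading $w$ with the rules
\[
(x,y)\xrightarrow{\ 0\ }(px,\ py),\qquad
(x,y)\xrightarrow{\ 1\ }\bigl(1-qx,\ py+q(m-2)x(1-x)\bigr).
\]

\paragraph{A vertex farther than the antiroot.} The resistance between $0^n$ and $v$ in $\Gamma_n$ is at least $\alpha+\tau$. So it is enough to find a word $w$ whose limit pair has sum greater than $1$.

\begin{proof}[Proof of Theorem~\ref{thm:antiroot}]
Reading $101$ leads from $(0,0)$ through $(1,0)$ and $(p,0)$ to a pair $(x_0,y_0)$ with $y_0=(m-2)pq^2>0$. Reading $0^k$ then gives $(x,y)=(p^kx_0,p^ky_0)$. After one more letter $1$ we reach a pair $(x',y')$, and since $m-2\geq1$,
\[
x'+y'-1\geq-qx+py+qx(1-x)=p^k\bigl(py_0-qp^kx_0^2\bigr).
\]
Fix $k$ such that the right-hand side is positive. For all large $N$, the resistance between the root and the vertex $0^N101\,0^k1$ exceeds $\rho(0,m,N+k+4)$.
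\end{proof}

\begin{thebibliography}{10}

\bibitem{AAV:linear}
G.~Amir, O.~Angel, B.~Vir\'ag.
\newblock Amenability of linear-activity automaton groups.
\newblock \textit{Journal of the European Mathematical Society} \textbf{15}(3) (2013) 705--730.

\bibitem{AAV:quadratic}
G.~Amir, O.~Angel, B.~Vir\'ag.
\newblock Amenability of quadratic automaton groups.
\newblock \textit{Groups, Geometry, and Dynamics} \textbf{19}(1) (2025) 169--185; arXiv:2111.15206.

\bibitem{AV}
G.~Amir, B.~Vir\'ag.
\newblock Positive speed for high-degree automaton groups.
\newblock \textit{Groups, Geometry, and Dynamics} \textbf{8}(1) (2014) 23--38; arXiv:1102.4979.

\bibitem{BKN}
L.~Bartholdi, V.~A.~Kaimanovich, V.~V.~Nekrashevych.
\newblock On amenability of automata groups.
\newblock \textit{Duke Mathematical Journal} \textbf{154}(3) (2010) 575--598.

\bibitem{BDN}
I.~Bondarenko, D.~D'Angeli, T.~Nagnibeda.
\newblock Ends of Schreier graphs and cut-points of limit spaces of self-similar groups.
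\newblock \textit{Journal of Fractal Geometry} \textbf{4} (2017) 369--424.

\bibitem{BW}
I.~Bondarenko, J.~Ph.~W\"achter.
\newblock On orbits and the finiteness of bounded automaton groups.
\newblock \textit{International Journal of Algebra and Computation} \textbf{31}(6) (2021) 1177--1190.

\bibitem{JNS}
K.~Juschenko, V.~Nekrashevych, M.~de~la~Salle.
\newblock Extensions of amenable groups by recurrent groupoids.
\newblock \textit{Inventiones Mathematicae} \textbf{206}(3) (2016) 837--867.

\bibitem{LP}
R.~Lyons, Y.~Peres.
\newblock \textit{Probability on Trees and Networks}.
\newblock Cambridge University Press, 2016.

\bibitem{Nek}
V.~Nekrashevych.
\newblock \textit{Self-similar Groups}.
\newblock Mathematical Surveys and Monographs, Vol.~117, American Mathematical Society, 2005.

\bibitem{Sidki}
S.~Sidki.
\newblock Automorphisms of one-rooted trees: growth, circuit structure, and acyclicity.
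\newblock \textit{Journal of Mathematical Sciences (New York)} \textbf{100}(1) (2000) 1925--1943.

\end{thebibliography}
\end{document}
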